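\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newenvironment{subproof}{\noindent\emph{Subproof.}}{\hfill$\Box$\medskip}

\begin{document}
\pagestyle{plain}
\setlength{\baselineskip}{15pt}

\title{Connected graphs with at least three edges are product antimagic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph with $m$ edges is product antimagic if its edges can be labeled bijectively with $1,2,\ldots,m$ so that no two vertices have the same product of incident labels. In 2000, Figueroa-Centeno, Ichishima and Muntaner-Batle conjectured that every connected graph with at least three edges has this property. In 2007, Pikhurko verified the conjecture for graphs that are sufficiently large.

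We prove the conjecture for graphs of every size. The proof has three ingredients: a labeling lemma that distinguishes vertices by the exponent of a single prime, a decomposition of a tree into two-edge paths and small subtrees, and an explicit bound on the number of labels having a given largest prime factor.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs are finite and have no loops or multiple edges; standard notions are as in \cite{Diestel}. A \emph{labeling} of a graph $G=(V,E)$ with $m$ edges is a bijection $f:E\rightarrow\{1,2,\ldots,m\}$. It is \emph{antimagic} if no two vertices have the same sum of incident labels. Hartsfield and Ringel \cite{HR} conjectured that $K_2$ is the only connected graph with no such labeling. This has been verified for dense graphs \cite{Alon}, for graphs of large average degree \cite{Eccles}, for bipartite graphs of minimum degree at least 15 \cite{Deng}, and recently for all graphs of minimum degree at least seven \cite{Seven}.

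Figueroa-Centeno, Ichishima and Muntaner-Batle \cite{FIM} introduced the multiplicative version in 2000. The \emph{vertex product} $\rho_f(v)$ is the product of the labels on the edges incident to $v$. The labeling $f$ is \emph{product antimagic} if $\rho_f$ is injective, and $G$ is \emph{product antimagic} if it has such a labeling. The paths with one and with two edges are not product antimagic, and these were conjectured to be the only connected exceptions.

\begin{conj}[Figueroa-Centeno, Ichishima and Muntaner-Batle \cite{FIM}]\label{conj1}
A connected graph with $m\geq1$ edges is product antimagic if and only if $m\geq3$.
\end{conj}

Paths with at least three edges and 2-regular graphs were treated in \cite{FIM}. Kaplan, Lev and Roditty \cite{KLR} confirmed Conjecture \ref{conj1} for several further families, including connected graphs of order $n$ with at least $4n\ln n$ edges and complete multipartite graphs. Mora and Tey \cite{MT} confirmed it for graphs in which every non-leaf is adjacent to a leaf. The strongest general result known to us is that of Pikhurko \cite{Pikhurko}. He determined all sufficiently large product antimagic graphs, connected or not, and so proved Conjecture \ref{conj1} for all sufficiently large $m$. See \cite{Gallian} for a survey.

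This paper settles Conjecture \ref{conj1} for every $m$. The proof does not use the results above, and it concerns connected graphs only.

\begin{thm}\label{thm1}
Every connected graph with at least three edges is product antimagic.
\end{thm}

Our starting point is the method of Deng \cite{Deng}. There, divisibility by three separates the two parts of a vertex partition. The vertices of one part are then told apart by labeling a saturating matching last, in the order of their partial sums. A product records divisibility by all primes at once, so we can use a partition with roughly one part for each prime. In each part, edges private to the vertices take over the role of the matching. Sorting private edges is an older device, used for instance in \cite{Alon}, and large primes were already used to mark vertices in \cite{FIM,KLR,Pikhurko}.

The difficulty is that the number of labels belonging to each prime is prescribed, while a sparse graph offers few private edges at a time. We overcome it with three tools: a labeling lemma that handles two layers of vertices with one prime (Lemma \ref{lem-label}), a decomposition of trees (Lemma \ref{lem-dec}), and a count of labels by their largest prime factor (Lemma \ref{lem-count}).

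Section 2 contains these lemmas. In Section 3, we construct matching partitions of the labels, the edges and the vertices, and then label the graph one part at a time.

\section{Terminology and lemmas}

For integers $a\leq b$, write $[a,b]=\{a,a+1,\ldots,b\}$ and $[b]=[1,b]$. For an edge set $F$, let $F(v)$ be the set of edges of $F$ incident to $v$. A \emph{link} is a path with two edges. We write $\nu_p(x)$ for the exponent of the prime $p$ in the integer $x$, and $\pi(x)$ for the number of primes not exceeding $x$.

Fix $m\geq3$. For a prime $p\leq m$, the \emph{class} $C_p$ consists of the integers in $[2,m]$ whose largest prime factor is $p$. The classes partition $[2,m]$, and $s(m)$ denotes the largest size of a class. We call $p$ \emph{large} if $p>m/3$. The only multiples of a large prime $p$ in $[2,m]$ are $p$ and, when $p\leq m/2$, also $2p$. These multiples form $C_p$. Hence the classes of the large primes have total size
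\[
\alpha(m)=\pi(m)+\pi(m/2)-2\pi(m/3).
\]

The first three lemmas are known. We include the short proofs of the second and third.

\begin{lemma}[{\cite[Theorem 2]{RS}}]\label{lem-RS}
One has $\pi(x)>x/(\ln x-\frac12)$ for $x\geq67$, and $\pi(x)<x/(\ln x-\frac32)$ for $x>e^{3/2}$.
\end{lemma}

\begin{lemma}[see \cite{BBGKS}]\label{lem-tree}
Every connected graph has a spanning tree $T$ such that at most one edge outside $T$ joins two leaves of $T$.
\end{lemma}

\begin{proof}
Choose $T$ with the fewest leaves. If $T$ is a path, we are done. Otherwise, suppose that an edge $xy$ outside $T$ joins two leaves. The $(x,y)$-path of $T$ contains a vertex $u$ of degree at least three in $T$. Add $xy$ to $T$ and delete an edge $uu'$ of this path. Then $u$ does not become a leaf. If $u'\in\{x,y\}$, one leaf is lost and none is created. If not, two leaves are lost and at most one is created. Both cases contradict the choice of $T$.
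\end{proof}

\begin{lemma}\label{lem-sort}
Let $w$ be a positive function on a finite set $S$, and let $L$ be a set of $|S|$ positive integers. Then there is a bijection $\varphi:S\rightarrow L$ such that the numbers $w(v)\varphi(v)$, $v\in S$, are pairwise distinct.
\end{lemma}

\begin{proof}
List $S$ in nondecreasing order of $w$ and assign the elements of $L$ in increasing order. The resulting products increase strictly.
\end{proof}

Let $S$ be a vertex set and $F$ an edge set. A vertex of $S$ is \emph{anchored} if an edge of $F$ joins it to a vertex outside $S$. We call $(S,F)$ \emph{shallow} if every non-anchored vertex of $S$ is incident to exactly one edge of $F$, and the other end of this edge is an anchored vertex of $S$.

\begin{lemma}\label{lem-label}
Let $S$ be a vertex set and $F$ an edge set such that either
\begin{itemize}
\item[(i)] $(S,F)$ is shallow, or
\item[(ii)] $F$ is the edge set of a link and $S$ is a set of vertices of this link.
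\end{itemize}
Let $p$ be a prime, let $L$ be a set of $|F|$ positive multiples of $p$, and for $v\in S$ let $w(v)$ be a positive integer not divisible by $p$. Then there is a bijection $f:F\rightarrow L$ such that the numbers
\[
\rho(v)=w(v)\prod_{e\in F(v)}f(e),\qquad v\in S,
\]
are pairwise distinct.
\end{lemma}

\begin{proof}
(i) Let $S'=\{v\in S: |F(v)|=1\}$ and $S''=S\setminus S'$. Every $v\in S''$ is anchored and has $|F(v)|\geq2$. For such a $v$, let $e_v$ be an edge of $F$ joining $v$ to a vertex outside $S$. For $v\in S'$, let $e_v$ be the only edge of $F(v)$. If the other end of this edge lies in $S$, then that end is anchored, and so it belongs to $S''$. It follows that the edges $e_v$, $v\in S$, are distinct. Moreover, $e_v$ meets $S'$ only in $v$ when $v\in S'$, and $e_v$ meets $S$ only in $v$ when $v\in S''$.

Let $L'$ consist of $|S'|$ elements of $L$ with the smallest values of $\nu_p$. Let $a$ be the largest value of $\nu_p$ on $L'$, with $a=0$ if $L'=\emptyset$. We label $F$ in three rounds.
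\begin{itemize}
\item[1)] By Lemma \ref{lem-sort}, assign $L'$ to the edges $e_v$, $v\in S'$, so that $\rho$ is injective on $S'$.
\item[2)] Assign unused labels arbitrarily to the edges of $F\setminus\{e_v:v\in S\}$.
\item[3)] Each $v\in S''$ now has exactly one unlabeled edge in $F$, namely $e_v$. Apply Lemma \ref{lem-sort} to the partial products, and assign the remaining labels so that $\rho$ is injective on $S''$.
\end{itemize}
For $v\in S'$ we have $\nu_p(\rho(v))\leq a$. For $v\in S''$ we have $\nu_p(f(e_v))\geq a$, and $v$ is incident to another edge of $F$, so $\nu_p(\rho(v))\geq a+1$. Hence $\rho$ is injective on $S$.

(ii) Put $w(v)=1$ for any vertex of the link outside $S$. By Lemma \ref{lem-sort}, the two edges can be labeled so that the two ends of the link have different values of $\rho$. The exponent of $p$ at the middle vertex is larger than at either end.
\end{proof}

The next two lemmas cut a tree along links. A subtree is allowed to be a single vertex.

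\begin{lemma}\label{lem-cut}
Let $T$ be a tree with at least two edges, and let $c\geq0$ be an integer. Then $E(T)$ decomposes into a link $\Gamma$, a subtree $T'$ with
\[
|E(T')|\leq\max\{0,\ |E(T)|-c-2\},
\]
and some further subtrees with at most $c$ edges each. Each of these subtrees, including $T'$, contains a vertex of $\Gamma$, and no two of them share a vertex outside $\Gamma$.
\end{lemma}

\begin{proof}
If $|E(T)|\leq c+2$, take any link $\Gamma$, let $T'$ be one of its vertices, and use the components of $T-E(\Gamma)$ as the further subtrees.

Otherwise, root $T$ at a leaf. Let $T_u$ be the subtree formed by a vertex $u$ and its descendants. Choose $v$ as far from the root as possible subject to $|E(T_v)|\geq c+1$. The child of the root satisfies this inequality, so $v$ has a parent $v'$. Every child $u$ of $v$ has $|E(T_u)|\leq c$. Call $u$ \emph{heavy} if equality holds.

\smallskip\noindent\textbf{Case 1.} The vertex $v$ has two heavy children $u_1$ and $u_2$.

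Take $\Gamma=u_1vu_2$, with further subtrees $T_{u_1}$ and $T_{u_2}$. These use $2c+2\geq c+2$ edges. The remaining edges form a tree $T'$ containing $v$.

\smallskip\noindent\textbf{Case 2.} The vertex $v$ has at most one heavy child.

Let $u$ be the heavy child if there is one, and any child of $v$ otherwise. Take $\Gamma=v'vu$. The further subtrees are $T_u$ and, for every other child $z$ of $v$, the tree $T_z$ together with the edge $vz$. Each has at most $c$ edges. With $\Gamma$, they use $|E(T_v)|+1\geq c+2$ edges. The remaining edges form a tree $T'$ containing $v'$.
\end{proof}

\begin{lemma}\label{lem-dec}
Let $g\geq1$ be an integer and let $T$ be a tree with at least $2g$ edges. Then, for some $k\in[g]$, the set $E(T)$ decomposes into $k$ links and some subtrees with at least one edge, called \emph{pieces}, with the following properties.
\begin{itemize}
\item[(i)] Every piece contains a vertex of one of the links. A vertex on none of the links has all its edges in a single piece.
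\item[(ii)] Suppose that $s_1,\ldots,s_r\in[2g+2]$ have sum $|E(T)|-2k$. Then the edges of the pieces can be colored with $1,\ldots,r$ so that each color $j$ occurs exactly $s_j$ times in total and at most twice in any piece.
\end{itemize}
\end{lemma}

\begin{proof}
Put $h=g+1$ and write $|E(T)|-2g=ch+\ell$, where $c\geq0$ and $0\leq\ell\leq g$. Let $c_i=c$ for $1\leq i\leq h-\ell$, and let $c_i=c+1$ for $h-\ell<i\leq h$. Thus $c_1+\cdots+c_h=|E(T)|-2g$.

Starting from $T$, apply Lemma \ref{lem-cut} repeatedly. In step $i$, use the parameter $c_i$ and pass to the subtree $T'$. Stop after $g$ steps, or earlier if the current tree has fewer than two edges. Let $k$ be the number of steps, so $k\geq1$. The pieces are the further subtrees from all steps and the last tree, where trees without edges are discarded. Then (i) holds. The last tree has at most $c_h$ edges if $k=g$, and at most one edge otherwise. So every piece has at most $c+1$ edges.

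For (ii), let $R=|E(T)|-2k$ be the total size of the pieces, and put $\ell'=R-ch$. Note that $\ell'\geq\ell$. Let $x$ be the number of pieces with exactly $c+1$ edges. We first show that $x\leq\ell'$.

If $c=0$, then $x\leq R=\ell'$. Suppose that $c\geq1$ and $x>0$. Then $\ell\geq1$, and the pieces with $c+1$ edges lie in the tree left after the first $h-\ell$ steps. This tree has an edge, so each of those steps removed at least $c+2$ edges, at least $c$ of which went into pieces. Therefore
\[
x(c+1)\leq R-(h-\ell)c=\ell c+\ell'\leq\ell'(c+1),
\]
and $x\leq\ell'$. Consequently, any $t$ pieces have total size at most
\[
N_t=\min\{R,\ tc+\min\{t,\ell'\}\}.
\]

Next, list $s_1$ copies of color $1$, then $s_2$ copies of color $2$, and so on. Deal this list cyclically into $h$ piles. Since $s_j\leq2h$, no pile receives a color more than twice. Since $R=ch+\ell'$, every pile has at least $c$ entries, and at least $\min\{h,\ell'\}$ piles have more. So the $\min\{t,h\}$ largest piles contain at least $N_t$ entries, which gives
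\begin{equation}\label{eq1}
\sum_{j=1}^r\min\{s_j,2t\}\geq N_t\qquad\text{for all integers }t\geq0.
\end{equation}

We finish with the usual flow argument for the Gale--Ryser theorem. Join a source to each piece by an arc whose capacity is the size of that piece. Join each piece to each color by an arc of capacity $2$, and each color $j$ to a sink by an arc of capacity $s_j$. A cut with exactly $t$ pieces on the source side has capacity at least
\[
R-N_t+\sum_{j=1}^r\min\{s_j,2t\},
\]
which is at least $R$ by (\ref{eq1}). By the max-flow min-cut theorem, there is an integral flow of value $R$. The flow from a piece to a color specifies how often that color is used in that piece.
\end{proof}

Our last lemma shows that the large primes supply enough labels for the links.

\begin{lemma}\label{lem-count}
For every $m\geq3$, one has $\alpha(m)\geq2$ and $s(m)\leq\alpha(m)+1$.
\end{lemma}

\begin{proof}
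An element of $C_p$ has the form $puz^2$, where $u$ is a product of distinct primes not exceeding $p$. For fixed $u$, there are at most $\sqrt{m/(pu)}$ choices for $z$. Hence
\begin{equation}\label{eq2}
|C_p|\leq\min\Big\{\frac mp,\ \gamma_p\sqrt m\Big\},\qquad\text{where }\
\gamma_p=\frac1{\sqrt p}\prod_{\substack{q\leq p\\ q\text{ prime}}}\Big(1+\frac1{\sqrt q}\Big).
\end{equation}
Evaluating the products gives $\gamma_p<2.03$ for $p\leq7$, $\gamma_{11}<2.11$ and $\gamma_{13}<2.48$.

\smallskip\noindent\textbf{Case 1.} $m\geq600$.

Put $y=\ln m$, so $y>6.39$. By Lemma \ref{lem-RS},
\begin{align*}
\frac ym\,\alpha(m)&>\frac{y}{y-0.5}+\frac{y}{2(y-1.19)}-\frac{2y}{3(y-2.6)}\\
&=\frac56+\frac{0.5}{y-0.5}+\frac{0.595}{y-1.19}-\frac{26}{15(y-2.6)}.
\end{align*}
The last expression increases for $y>2.6$, because $26/15>0.5+0.595$. At $y=6.39$ it exceeds $0.575>4/7$. Thus $\alpha(m)>4m/(7y)>2$.

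We show that $|C_p|\leq4m/(7y)$ for every $p$. If $p\geq7y/4$, this is immediate from (\ref{eq2}). Suppose that $p<7y/4$. By (\ref{eq2}), it suffices to prove
\[
\gamma_p\leq\psi(y),\qquad\text{where }\ \psi(y)=\frac{4e^{y/2}}{7y}.
\]
The function $\psi$ increases for $y>2$. For $p\leq11$, we have $\gamma_p<2.11<\psi(6.39)<\psi(y)$. For $p\geq13$, we have $\psi(y)>\psi(4p/7)=e^{2p/7}/p$. Now $\gamma_{13}<3<e^{26/7}/13$. On passing from a prime $p\geq13$ to the next prime, $\gamma_p$ grows by a factor less than $1+1/\sqrt{17}<1.25$, while $e^{2p/7}/p$ grows by a factor at least $\frac{13}{15}e^{4/7}>1.5$. So $\gamma_p<e^{2p/7}/p$ for all $p\geq13$, as required.

\smallskip\noindent\textbf{Case 2.} $3\leq m\leq599$.

For $m\in[a,b]$, we have $s(m)\leq s(b)$ and
\[
\alpha(m)\geq\alpha_0:=\pi(a)+\pi(a/2)-2\pi(b/3).
\]
Table \ref{table1} covers $[3,599]$ by such intervals, and gives an upper bound $s_0$ for $s(b)$ in each of them.

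For $b\leq302$, the entry $s_0$ is the largest of $|C_2|,|C_3|,|C_5|,|C_7|$ at $m=b$, found by listing these classes. Every other class has size at most $\lfloor b/11\rfloor\leq s_0$. The last three entries come from (\ref{eq2}): we use $s(b)\leq\max\{2.03\sqrt b,\ b/11\}$ for $b=380$ and $b=470$, and $s(b)\leq\max\{2.11\sqrt b,\ b/13\}$ for $b=599$. Every interval satisfies $\alpha_0\geq2$ and $s_0\leq\alpha_0+1$, and the lemma follows.
\end{proof}

\begin{table}[htbp]
\centering
{\footnotesize
\begin{tabular}{|c|ccc|cc||c|ccc|cc|}\hline
$[a,b]$&$\pi(a)$&$\pi(a/2)$&$\pi(b/3)$&$\alpha_0$&$s_0$&
$[a,b]$&$\pi(a)$&$\pi(a/2)$&$\pi(b/3)$&$\alpha_0$&$s_0$\\ \hline
$[3,5]$&2&0&0&2&2&$[57,68]$&16&9&8&9&10\\
$[6,8]$&3&2&1&3&3&$[69,86]$&19&11&9&12&12\\
$[9,11]$&4&2&2&2&3&$[87,110]$&23&14&11&15&14\\
$[12,14]$&5&3&2&4&4&$[111,140]$&29&16&14&17&17\\
$[15,20]$&6&4&3&4&5&$[141,182]$&34&19&17&19&20\\
$[21,23]$&8&4&4&4&5&$[183,236]$&42&24&21&24&23\\
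$[24,32]$&9&5&4&6&7&$[237,302]$&51&30&25&31&27\\
$[33,38]$&11&6&5&7&8&$[303,380]$&62&36&30&38&39\\
$[39,50]$&12&8&6&8&9&$[381,470]$&75&42&36&45&44\\
$[51,56]$&15&9&7&10&10&$[471,599]$&91&51&46&50&51\\ \hline
\end{tabular}}
\vspace{2mm}
\caption{\label{table1}Bounds $\alpha(m)\geq\alpha_0$ and $s(m)\leq s_0$ for $m\in[a,b]$.}
\end{table}

\section{Proof of the main result}

The proof has two parts. In the first, we set aside an edge for the label $1$ and partition the remaining labels, edges and vertices into corresponding sets $B_i$, $F_i$ and $S_i$. In the second, we label each $F_i$ with $B_i$, so that divisibility separates different sets $S_i$ and the products within each $S_i$ are distinct.

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Let $G$ be a connected graph with $m\geq3$ edges, and put $g=\lfloor\alpha(m)/2\rfloor$. By Lemma \ref{lem-count} and the definition of $\alpha(m)$,
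\begin{equation}\label{eq3}
g\geq1,\qquad 2g\leq m-1,\qquad s(m)\leq2g+2.
\end{equation}

\medskip\noindent\textbf{1. The partitions of the labels, the edges and the vertices.}

\medskip\noindent\textbf{1.1. The edge $e_0$, the graph $H$, and the trees $T$ and $T^*$.}

\medskip
If $G$ is a tree, let $e_0$ be the edge at a leaf $v_0$, and put $H=T=G-v_0$. Otherwise, let $T$ be a spanning tree given by Lemma \ref{lem-tree}. Let $e_0$ be the edge outside $T$ that joins two leaves of $T$ if there is one, and any edge outside $T$ if not. Put $H=G-e_0$. In both cases, $H$ is connected, has $m-1$ edges, and has $T$ as a spanning tree. Every edge of $H$ outside $T$ has an end of degree at least two in $T$.

We unfold $H$ into a tree $T^*$. Start with $T$. For each edge $uv$ of $H$ outside $T$, name its ends so that $d_T(u)\geq2$, and attach a new leaf to $u$. The new leaf is called a \emph{copy} of $v$, and the new edge is called an \emph{extra edge}. We identify this edge with $uv$, so that $E(T^*)=E(H)$. The vertices of $T^*$ that are not copies are exactly the vertices of $H$.

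\medskip\noindent\textbf{1.2. The links and the pieces.}

\medskip
By (\ref{eq3}), Lemma \ref{lem-dec} applies to $T^*$ and $g$. Let $\Gamma_1,\ldots,\Gamma_k$ be the resulting links, where $k\in[g]$. The two edges of $\Gamma_i$ are distinct edges of $H$ with a common end. Since $H$ is simple, they also form a link in $H$.

Root each piece at one of its vertices that lies on a link. This root has degree at least two in $T^*$, so it is not a copy. Each edge of the piece now has an \emph{upper end}, nearer to the root, and a \emph{lower end}. An upper end is never a copy. If the upper end $x$ of an edge $e$ is not the root, then the \emph{parent} of $e$ is the edge of the piece whose lower end is $x$.

Order the edges of each piece as follows. First list the edges that belong to $T$, in nondecreasing order of distance from the root. Then list the extra edges. Every edge comes after its parent.

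\medskip\noindent\textbf{1.3. The label sets $B_i$ and the prime sets $P_i$.}

\medskip
The classes of the large primes have size one or two, and their total size is $\alpha(m)$. We can therefore form $g$ disjoint two-element sets of labels, each of one of the following forms:
\begin{itemize}
\item[(B1)] a class $C_p=\{p,2p\}$, where $m/3<p\leq m/2$;
\item[(B2)] a union $C_p\cup C_q=\{p,q\}$, where $p$ and $q$ are primes greater than $m/2$.
\end{itemize}
Let $B_1,\ldots,B_k$ be any $k$ of these sets. Let $B_{k+1},\ldots,B_t$ be the classes not used in $B_1,\ldots,B_k$, listed in decreasing order of their primes. Then $B_1,\ldots,B_t$ partition $[2,m]$. Let $P_i$ be the set of primes $p$ with $C_p\subseteq B_i$.

\begin{claim}\label{claim1}
Every label in $B_i$ is divisible by a prime in $P_i$. If $j>i$, then no label in $B_j$ is divisible by a prime in $P_i$.
\end{claim}

\begin{subproof}
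The first statement holds by definition. For the second, let $p\in P_i$. If $p$ is large, then all its multiples in $[2,m]$ lie in $C_p\subseteq B_i$. Otherwise $i>k$, and every label in a later set $B_j$ has only prime factors smaller than $p$.
\end{subproof}

\noindent\textbf{1.4. The edge sets $F_i$ and the vertex sets $S_i$.}

\medskip
The sizes of $B_{k+1},\ldots,B_t$ sum to $m-1-2k$, and each is at most $2g+2$ by (\ref{eq3}). By Lemma \ref{lem-dec}(ii), we can color the edges of the pieces with $k+1,\ldots,t$ so that color $i$ occurs $|B_i|$ times in total and at most twice in any piece. Rearrange the colors within each piece so that they are nondecreasing in the order from 1.2.

Let $F_i=E(\Gamma_i)$ for $i\leq k$, and let $F_i$ be the set of edges of color $i$ for $i>k$. Then $F_1,\ldots,F_t$ partition $E(H)$, and $|F_i|=|B_i|$ for all $i$. The \emph{level} of a vertex $v$ of $H$ is the least $i$ such that $v$ is incident in $H$ to an edge of $F_i$. Let $S_i$ be the set of vertices of level $i$.

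\begin{claim}\label{claim2}
For every $i>k$, the pair $(S_i,F_i)$ is shallow in $H$.
\end{claim}

\begin{subproof}
Call an edge of $F_i$ \emph{leading} if its upper end has level less than $i$, and \emph{following} otherwise. A vertex of $S_i$ that is incident in $H$ to a leading edge is anchored, since the other end of that edge lies outside $S_i$.

Let $e$ be a following edge, let $Q$ be its piece, and let $x$ be its upper end. Then $x\in S_i$. In particular, $x$ lies on none of the links of $T^*$, so $x$ is not the root of $Q$ and $e$ has a parent $e'$. The color of $e'$ is at most $i$ because $e'$ precedes $e$, and it is at least $i$ because $x$ has level $i$. Thus $e'$ and $e$ are the only two edges of $Q$ in $F_i$, and they are consecutive in the order on $Q$. This has two consequences.
\begin{itemize}
\item[1)] \emph{The vertex $x$ is anchored.} If $e'$ were a following edge, the same argument would make its parent a third edge of $Q$ in $F_i$. So $e'$ is leading.
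\item[2)] \emph{The edge $e$ belongs to $T$.} If $e$ were an extra edge, then $d_T(x)\geq2$ by the construction of $T^*$. So $x$ would be incident to an edge $e''\neq e'$ of $T$. By Lemma \ref{lem-dec}(i), $e''$ lies in $Q$, where its parent is $e'$. Then $e''$ comes after $e'$ and before the extra edge $e$, although $e'$ and $e$ are consecutive.
\end{itemize}

Now let $v\in S_i$ be a vertex that is not anchored. Every edge of $F_i$ incident to $v$ in $H$ is then a following edge. By 2), such an edge belongs to $T$, so $v$ itself, and not a copy, is one of its ends in $T^*$. By 1), $v$ is its lower end. Since $v$ lies on none of the links, it lies in a single piece, and it is the lower end of only one edge there. Hence $v$ is incident to exactly one edge of $F_i$, and by 1) the other end of this edge is anchored.
\end{subproof}

\noindent\textbf{2. The assignment of the labels.}

\medskip
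We label $F_t,F_{t-1},\ldots,F_1$ in this order, using $B_i$ on $F_i$. A vertex $v\in S_i$ is incident to no edge of $F_1\cup\cdots\cup F_{i-1}$. Its product in $H$ is therefore final as soon as $F_i$ has been labeled. Let $w(v)$ be the product of the labels at $v$ just before $F_i$ is labeled, with $w(v)=1$ if there are none. These labels lie in sets $B_j$ with $j>i$. By Claim \ref{claim1}, no prime in $P_i$ divides $w(v)$.

\medskip\noindent\textbf{Step 1.} Label the pieces.

For $i=t,t-1,\ldots,k+1$, the set $B_i$ is a single class $C_p$. By Claim \ref{claim2} and Lemma \ref{lem-label}(i), we can label $F_i$ with $B_i$ so that the vertices of $S_i$ receive distinct products.

\medskip\noindent\textbf{Step 2.} Label the links.

For $i=k,k-1,\ldots,1$, the set $F_i$ forms a link of $H$ that contains all vertices of $S_i$. If $B_i$ has the form (B1), use Lemma \ref{lem-label}(ii). If $B_i=\{p,q\}$ has the form (B2), assign the two labels in either order. Since $p$ and $q$ divide no other label, the product at one end of the link is divisible by $p$ but not by $q$. The product at the other end is divisible by $q$ but not by $p$, and the product at the middle vertex is divisible by both. In either case, the vertices of $S_i$ receive distinct products.

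\medskip\noindent\textbf{Step 3.} Label $e_0$ with $1$.

This changes no product at a vertex of $H$, and it completes a labeling $f$ of $G$.

\medskip
Two vertices of $H$ with the same level have different products by Steps 1 and 2. By Claim \ref{claim1}, the level of a vertex $v$ of $H$ is the least $i$ such that a prime in $P_i$ divides $\rho_f(v)$. So two vertices of different levels also have different products. Finally, if $G$ is a tree, then $\rho_f(v_0)=1$, while every vertex of $H$ has product at least $2$. Hence $f$ is product antimagic.
\end{proof}

\end{document}
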